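\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\p{{\mathfrak p}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SAff}{SAff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
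\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Shafarevich conjecture for Mukai varieties of genus 7]{The Shafarevich conjecture for Mukai varieties of genus 7 in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Shafarevich conjecture for Mukai $n$-folds of genus $7$, where $3\le n\le 10$, is true exactly for $n=3,8,9,10$. This settles the four cases $n=4,5,7,8$ left open by Ito, Kanemitsu, Takamatsu and Tanaka.
In dimension $8$, we give an exact formula for the number of varieties with good reduction outside a given set of places.
In dimensions $5$, $6$ and $7$, finiteness fails already over $\Z$; in fact, the linear sections of the spinor tenfold that are smooth over $\Z$ are Zariski dense in every codimension up to $5$.
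In dimension $4$, where there is no model over $\Z$, finiteness fails over $\Z[1/2]$ and over the ring of integers of a number field.
\end{abstract}

\maketitle

\section{Introduction}

A class of varieties satisfies the \emph{Shafarevich conjecture} if, over each number field, only finitely many of its members have good reduction outside a given finite set of places. The model is Faltings's theorem on curves and abelian varieties (\cite{Fal}). For Fano varieties, the question was taken up by Javanpeykar--Loughran (\cite{JL15}, \cite{JL18}).

This paper concerns \emph{Mukai $n$-folds of genus $7$}, the varieties which become smooth $n$-dimensional transverse linear sections of the spinor tenfold over an algebraic closure. We always assume $3\le n\le 10$, so that they are Fano varieties of Picard rank $1$. For a number field $K$ and a finite set $S$ of finite places of $K$, put
\[
\Shaf_n(K,S):=\left\{X \;\middle|\;
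\begin{array}{l}
X\colon \text{Mukai $n$-fold of genus $7$ over $K$}\\
\text{with good reduction at every finite place } \p\notin S
\end{array}\right\}/K\text{-isom}.
\]
Ito--Kanemitsu--Takamatsu--Tanaka proved that this set is always finite for $n=3,9,10$, the last case being an application of \cite{JL15}, and that $\Shaf_6(K,\emptyset)$ is infinite for some number field $K$ (\cite[Corollary 1.4 and Theorem 1.8]{IKTT}). They left the dimensions $4,5,7,8$ open (\cite[Remark 1.9]{IKTT}), and we know of no later work that decides any of them. We decide all four.

\begin{thm}[Shafarevich conjecture for Mukai $n$-folds of genus $7$]
\label{thm:main}
The set $\Shaf_n(K,S)$ is finite for all $K$ and $S$ if and only if $n\in\{3,8,9,10\}$.
\end{thm}

Theorem \ref{thm:main} is the combination of the cases $n=3,9,10$ quoted above with Theorems \ref{thm:intro8}, \ref{thm:intro567} and \ref{thm:intro4} below, each of which is more precise.

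\subsection{Finiteness in dimension $8$}

Over $\C$ there are two Mukai eightfolds of genus $7$, called \emph{general} and \emph{special} (\cite{Kuz}). It is observed in \cite[Section 6]{IKTT} that finiteness holds if one allows only general eightfolds with general reductions, and the problem of counting the special ones over a number field is raised there. We classify the forms of both varieties and give a criterion for good reduction.

\begin{thm}[Counting Mukai eightfolds; see Theorem \ref{thm:eight}]
\label{thm:intro8}
Let $r_K$ be the number of real places of $K$. Then
\[
\#\Shaf_8(K,S)=(2^{r_K}+1)\cdot 2^{\max\{r_K+\#S-1,\,0\}}.
\]
\end{thm}

For example, exactly three Mukai eightfolds of genus $7$ over $\Q$ have good reduction everywhere. With no condition on the reduction, the special eightfolds over $K$ correspond to the quaternion algebras over $K$, so there are infinitely many.

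\subsection{Counter-examples over $\Z$ in dimensions $5$, $6$ and $7$}

Mukai $n$-folds of genus $7$ over $\Z$ exist exactly for $n\ge5$ (\cite[Theorem 1.10]{IKTT}). We show that they are dense throughout this range.

\begin{thm}[Density and infiniteness over $\Z$; see Theorems \ref{thm:seven} and \ref{thm:dense}]
\label{thm:intro567}
\hfill
\begin{enumerate}
\item For $1\le c\le5$, the codimension $c$ linear sections of the spinor tenfold that are smooth over $\Z$ form a Zariski dense subset of $\Gr(c,16)_{\C}$.
\item For $n=5,6$, the generic fibers of Mukai $n$-folds of genus $7$ over $\Z$ fall into infinitely many $\overline{\Q}$-isomorphism classes.
\item For $n=5,6,7$, the set $\Shaf_n(K,S)$ is infinite for every $K$ and every $S$.
\end{enumerate}
\end{thm}

The counter-example of \cite{IKTT} comes from potential density of integral points for $c=4$, where the singular sections have codimension two in the Grassmannian. For $c=5$ they form a divisor, and one has to make the Chow form of the spinor tenfold equal to $\pm1$. We do this on a slice where the problem separates into a condition on three plane conics and a condition solved by units of quartic fields.

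For $n=7$ there are only four isomorphism classes over $\C$ (\cite[Section 4]{LM}), and our examples are twists. We tell them apart by Kuznetsov's quadratic invariant (\cite[Section 7]{Kuz}).

\subsection{Counter-examples in dimension $4$}

A Mukai fourfold of genus $7$ is dual to a set of twelve distinct points in $\P^5$. We construct families over $\G_m$ in which only two of these points move, and no two ever collide.

\begin{thm}[Counter-examples in dimension $4$; see Theorem \ref{thm:four}]
\label{thm:intro4}
The set $\Shaf_4(K,S)$ is infinite whenever $S$ contains the places above $2$. There is also a number field $K$ for which $\Shaf_4(K,\emptyset)$ is infinite. In both cases there are infinitely many classes even up to $\overline{K}$-isomorphism.
\end{thm}

\begin{rem}
The cases $n=8$ and $n=7$ have precedents among prime Fano threefolds of genus $12$. In \cite{IKTT26}, forms of the Mukai--Umemura threefold with good reduction are counted through the Brauer group, and finiteness is shown to fail for forms of the threefold of $\G_a$-type.
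\end{rem}

\subsection*{Organization of this paper}

Section \ref{sec:spinor} fixes coordinates and states the known results on linear sections that we use. Sections \ref{sec:eight}, \ref{sec:seven}, \ref{sec:five} and \ref{sec:four} are independent of each other. They treat eightfolds, sevenfolds, fivefolds together with sixfolds, and fourfolds, in this order. Section \ref{sec:remarks} discusses the notion of good reduction and what we leave open.

\subsection*{Notations and terminology}

We write $\P(L)$ for the space of lines in $L$, and $\Gr(c,L)$ for the Grassmannian of subspaces of rank $c$. A Mukai $n$-fold of genus $7$ over a ring is a smooth projective scheme whose geometric fibers are such varieties. We usually omit the words ``of genus $7$''. As in \cite[Definition 5.8]{IKTT}, a Mukai $n$-fold over $K$ has \emph{good reduction at $\p$} if it is the generic fiber of a Mukai $n$-fold over the localization $\cO_{K,\p}$. The completion of $K$ at $\p$ is $K_\p$. Quaternion and octonion algebras are allowed to be split.

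\section{Linear sections of the spinor tenfold}
\label{sec:spinor}

\subsection{Equations}

Let $\Delta\simeq\Z^{16}$ be the module of triples $(z,A,y)$, where $z$ is a scalar, $A$ is an alternating $5\times5$ matrix, and $y=(y_1,\dots,y_5)$ is a vector. Let $\Pf(A)$ be the vector whose $i$-th entry is $(-1)^{i-1}$ times the Pfaffian of $A$ with its $i$-th row and column removed. The split spinor tenfold $\Sigma\subset\P(\Delta)$ over $\Z$ is the zero scheme of
\[
\gamma\colon\Delta\to V:=\Z^5\oplus\Z^5,\qquad \gamma(z,A,y)=(zy-\Pf(A),\,Ay)
\]
(see \cite[(0.1)]{Muk}). It has degree $12$. Its embedded tangent space at $o:=(1,0,0)$ is $\{y=0\}$. In terms of
\begin{gather*}
a=A_{12},\quad p=(A_{13},A_{14},A_{15}),\quad q=(A_{23},A_{24},A_{25}),\\
r=(A_{45},A_{53},A_{34}),\quad y'=(y_3,y_4,y_5),
\end{gather*}
we have $\Pf(A)=(q\cdot r,\,-p\cdot r,\,ar-p\times q)$, and the ten equations read
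\begin{equation}
\label{eq:sigma}
\begin{gathered}
zy_1=q\cdot r,\qquad zy_2=-p\cdot r,\qquad zy'=ar-p\times q,\\
ay_1=q\cdot y',\qquad ay_2=-p\cdot y',\qquad y_1p+y_2q=y'\times r.
\end{gathered}
\end{equation}

The split group $\Spin_{10}$ over $\Z$ acts on $\Delta$ by a half-spin representation and preserves $\Sigma$. The group $G:=\Aut(\Sigma_\Q)$ is its adjoint group $\SO(V_\Q)/\{\pm1\}$, of dimension $45$. Here $V$ carries the quadratic form $(x,x')\mapsto x\cdot x'$. The following linear maps preserve the equations, and hence define elements of $G(\C)$:
\begin{align}
(z,A,y)&\mapsto(\det(g)z,\ gAg^{T},\ g^{-T}y) && (g\in\GL_5(\C)),\label{eq:levi}\\
(z,a,p,q)&\mapsto(z-\nu\cdot r,\ a-\nu\cdot y',\ p+y_2\nu,\ q-y_1\nu) && (\nu\in\C^3).\label{eq:shift}
\end{align}
In \eqref{eq:shift}, $r$ and $y$ are unchanged.

\subsection{Smoothness and isomorphisms}

The projective dual $\Sigma^\vee\subset\P(\Delta^\vee)$ is again a split spinor tenfold. For a Noetherian ring $R$ and a direct summand $L\subset\Delta_R$ of rank $c\le6$, put
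\[
X_L:=\Sigma_R^\vee\cap\P(L^\perp).
\]

\begin{defn}
We call $L$ \emph{transverse} if every geometric fiber of $\P(L)\cap\Sigma_R$ is empty (when $c\le5$), or finite and reduced (when $c=6$).
\end{defn}

\begin{prop}[{\cite[Lemma 3.3]{Kuz}, \cite[Remark 5.3]{IKTT}}]
\label{prop:dual}
The scheme $X_L$ is smooth of relative dimension $10-c$ over $R$ if and only if $L$ is transverse.
\end{prop}

In this case $X_L$ is called a \emph{split} Mukai $(10-c)$-fold over $R$.

\begin{prop}
\label{prop:isom}
Let $k$ be a field of characteristic $0$, and let $L,L'\subset\Delta_k$ be transverse. Every $k$-isomorphism $X_L\to X_{L'}$ is induced by a unique element of $G(k)$, and this element maps $L$ to $L'$. In particular, $\Aut(X_L)$ is the stabilizer of $L$ in $G$.
\end{prop}

\begin{proof}
Over $\overline{k}$, the extension exists because the embedding in the spinor tenfold is intrinsic; see \cite[Proposition 5.7]{IKTT}, and also \cite{Muk} and \cite[Proposition 4]{DM}. It maps $L$ to $L'$ because $X_L$ spans $\P(L^\perp)$. The ten quadrics defining $\Sigma^\vee$ stay linearly independent on $\P(L^\perp)$ (\cite[Proof of Lemma 5.5]{IKTT}). So an element of $G$ which is the identity on $X_L$ acts trivially on the $\P^9$ of these quadrics, and is itself trivial. This gives uniqueness, and hence descent to $k$.
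\end{proof}

\subsection{The quadratic invariant}

For $s,s'\in\Delta$ with $\gamma(s)=(x,x')$ and $\gamma(s')=(w,w')$, put
\[
\Phi(s,s'):=x\cdot w'+w\cdot x'.
\]
Since $\gamma$ is $\Spin_{10}$-equivariant, the zero locus of $\Phi$ in $\P(\Delta)\times\P(\Delta)$ is $G$-stable. The form $\Phi$ is an equation of Kuznetsov's spinor quadratic line complex (\cite[Sections 6 and 7]{Kuz}, \cite[Sections 3 and 4]{LM}). Proposition \ref{prop:isom} gives the following.

\begin{lem}
\label{lem:inv}
Let $k$ be a field of characteristic $0$, and let $L\subset\Delta_k$ be transverse. The $k$-scheme $\{\Phi=0\}\subset\P(L)\times\P(L)$ depends, up to isomorphism, only on the $k$-isomorphism class of $X_L$.
\end{lem}

We record an example for later use. For $d\in\Z$, let $L_d\subset\Delta$ be the direct summand of rank $3$ with coordinates $(u,v,w)$ given by
\[
z=a=0,\quad p=(0,u,v),\quad q=(u,v,w),\quad r=(0,0,w),\quad y=(v,0,0,0,dv).
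\]

\begin{lem}
\label{lem:Ld}
The summand $L_d$ is transverse over $\Z$, and on $L_d\times L_d$ we have
\[
\Phi=(uv'-vu')^2-d\,(vw'-wv')^2 .
\]
\end{lem}

\begin{proof}
On $L_d$ we have $\gamma=(-\Pf(A),Ay)$ with
\[
\Pf(A)=(w^2,\,-vw,\,v^2-uw,\,-uv,\,u^2),\qquad Ay=(dv^2,\,dvw,\,0,\,-uv,\,-v^2).
\]
Over any field, $\Pf(A)=0$ forces $u=v=w=0$. The formula for $\Phi$ follows by substitution.
\end{proof}

\section{Mukai eightfolds of genus 7}
\label{sec:eight}

In this section, we prove Theorem \ref{thm:intro8}. We use Kuznetsov's theorem that there are exactly two isomorphism classes of Mukai eightfolds over an algebraically closed field of characteristic $0$ (\cite[Section 6]{Kuz}).

\subsection{Automorphism groups}

The stabilizer of a general pencil is classical up to isogeny (\cite{SK}). To classify forms we need both stabilizers exactly, so we compute them.\footnote{The group listed for the special orbit in the table of \cite[Section 3]{LM} has dimension $30$, whereas the stabilizer of an orbit of codimension one in $\Gr(2,16)$ has dimension $18$. We do not use that entry.}

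\begin{prop}
\label{prop:aut}
There are transverse subspaces $L_{\mathrm{gen}},L_{\mathrm{sp}}\subset\Delta_\Q$ of dimension $2$ with the following properties.
\begin{enumerate}
\item $\Phi\ne0$ on $L_{\mathrm{gen}}$, and the stabilizer of $L_{\mathrm{gen}}$ in $G$ is $\PGL_2\times G_2$.
\item $\Phi=0$ on $L_{\mathrm{sp}}$, and the stabilizer of $L_{\mathrm{sp}}$ in $G$ is $N\rtimes(\GL_2\rtimes\PGL_2)$. Here $N$ is unipotent and $\PGL_2$ acts on $\GL_2$ by conjugation.
\end{enumerate}
In both cases the stabilizer acts on the line $\P(L)$ through its projection to $\PGL_2$.
\end{prop}

\begin{proof}
(1) Write $V_\Q=V_3\perp V_7$ with split quadratic spaces of dimensions $3$ and $7$. Under $\Spin(V_3)\times\Spin(V_7)$, the module $\Delta_\Q$ is the tensor product $\Delta_2\otimes\Delta_8$ of the spin modules. Choose a non-isotropic $\delta\in\Delta_8$. The point $[\delta]\in\P(\Delta_8)$ has dense orbit under $\SO(V_7)$, with stabilizer $G_2$. Put $L_{\mathrm{gen}}:=\Delta_2\otimes\delta$.

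The map $\Sym^2L_{\mathrm{gen}}\to V_\Q$ induced by $\gamma$ is $\Spin(V_3)$-equivariant, so it is zero or an isomorphism onto $V_3$. If it were zero, $\Sigma$ would contain $\P(\Delta_2)\times\P(\Delta_8)$ by density. This is impossible, as linear subspaces of $\Sigma$ have dimension at most $4$. Hence $L_{\mathrm{gen}}$ is transverse, $\gamma(L_{\mathrm{gen}})$ spans $V_3$, and $\Phi\neq0$ on $L_{\mathrm{gen}}$. The stabilizer of $L_{\mathrm{gen}}$ therefore lies in that of $V_3$, which is
\[
\mathrm{S}(\mathrm{O}(V_3)\times\mathrm{O}(V_7))/\{\pm1\}\simeq\SO(V_3)\times\SO(V_7).
\]
Inside this group, it is $\SO(V_3)\times G_2$.

(2) Let $\Delta'\subset\Delta_\Q$ be the space of $2\times3$ matrices with rows $p,q$, all other coordinates being zero. Put
\begin{equation}
\label{eq:special}
L_{\mathrm{sp}}:=\{p=(u,v,0),\ q=(0,u,v)\}\subset\Delta'.
\end{equation}
On $L_{\mathrm{sp}}$, the only non-zero components of $\gamma$ are $p\times q=(v^2,-uv,u^2)$. So $L_{\mathrm{sp}}$ is transverse, even over $\Z$. Moreover $\Phi=0$ on it, and $\gamma(L_{\mathrm{sp}})$ spans an isotropic space $U$ of dimension $3$. The stabilizer $H$ of $L_{\mathrm{sp}}$ lies in the parabolic subgroup $P\subset G$ stabilizing $U$.

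Let $\chi$ be the cocharacter of $G$ with weights $0,1,2,3$ on $(z,a)$, $(p,q)$, $(r,y')$, $(y_1,y_2)$ respectively. By \eqref{eq:sigma}, its weight decomposition on $V_\Q$ is $U\oplus V_4\oplus U^\vee$ with $V_4$ split of dimension $4$. Its centralizer
\[
M=(\GL(U)\times\SO(V_4))/\{\pm1\}
\]
is a Levi subgroup of $P$. The Levi component of $h\in P$ is a limit of conjugates of $h$ under $\chi$, and $\chi$ takes values in $H$. Therefore $H=N\rtimes(H\cap M)$, where $N$ is the intersection of $H$ with the unipotent radical of $P$.

Up to a character, the weight space $\Delta'$ is the tensor product of $U^\vee$ with a half-spin module of $V_4$. Thus $\GL(U)$ acts on $\P(\Delta')$ by column operations, and $\SO(V_4)$ acts by row operations through one of its two projections $\pi\colon\SO(V_4)\to\PGL_2$. We view $L_{\mathrm{sp}}$ as the space of maps $m\mapsto \ell m$ from binary linear forms to binary quadratic forms, with $\ell$ a linear form. It is then stable under the graph of $\Sym^2\colon\PGL_2\to\PGL_3$. This graph is the whole stabilizer in $\PGL_2\times\PGL_3$. Indeed, if $h\in\GL_3$ preserves $L_{\mathrm{sp}}$, then $h(\ell m)=\varphi(\ell)m$ for some linear map $\varphi$. So $\varphi(\ell)m=\varphi(m)\ell$ for all $\ell,m$, and $\varphi$ and $h$ are scalars.

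The homomorphism $\PGL_2\to\PGL_3$ lifts to $\iota\colon\PGL_2\to\GL(U)$, by the adjoint representation. Hence $(t,g)\mapsto(t\,\iota(\pi(g)),g)$ identifies $(\G_m\times\SO(V_4))/\{\pm1\}$ with $H\cap M$. This is the group of proper similitudes of $V_4$. Identifying $V_4$ with the $2\times2$ matrices, it consists of the maps $x\mapsto g_1\cdot g_2xg_2^{-1}$ with $g_1\in\GL_2$ and $g_2\in\PGL_2$, and $\pi$ is the projection to $g_2$.
\end{proof}

By Lemma \ref{lem:inv} and Kuznetsov's theorem, a Mukai eightfold $X$ over a field $k$ of characteristic $0$ is a form of exactly one of $X_{L_{\mathrm{gen}}}$ and $X_{L_{\mathrm{sp}}}$. We call $X$ \emph{general} or \emph{special} accordingly. Projecting its cohomology class to $H^1(k,\PGL_2)$, we obtain a quaternion algebra $B(X)$ over $k$.

\subsection{Forms and good reduction}

\begin{prop}
\label{prop:forms}
Let $k$ be a field of characteristic $0$.
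\begin{enumerate}
\item General Mukai eightfolds $X$ over $k$ correspond bijectively to pairs consisting of a quaternion algebra $B=B(X)$ and an octonion algebra over $k$.
\item Special Mukai eightfolds $X$ over $k$ correspond bijectively to quaternion algebras $B=B(X)$ over $k$.
\item If $X(k)\ne\emptyset$, then $B(X)$ is split.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:isom}, the forms of $X_L$ are classified by $H^1(k,H)$, where $H$ is the stabilizer of $L$. This gives (1).

(2) The projection $H\to\PGL_2$ has a section, so it is surjective on $H^1$. The fiber over $B$ is a quotient of $H^1$ of the kernel twisted by $B$ (\cite[I, \S5.5]{Ser}). This twisted kernel is an extension of $\GL_1(B)$ by a unipotent group, and both have trivial $H^1$.

(3) Twisting by a cocycle of $X$ embeds $X$ in a form of $\P(\Delta^\vee)$, and embeds the conic of $B(X)$ as a twisted line in the dual form of $\P(\Delta)$. If $X(k)\ne\emptyset$, both Severi--Brauer varieties are trivial. The conic is then a line in $\P^{15}_k$.
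\end{proof}

\begin{thm}
\label{thm:eight}
Let $X$ be a Mukai eightfold over a number field $K$, and $\p$ a finite place. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has good reduction at $\p$.
\item[(b)] $X$ has a smooth projective model over $\cO_{K,\p}$ whose special fiber is a Fano variety.
\item[(c)] $X(K_\p)\ne\emptyset$.
\item[(d)] $B(X)$ splits at $\p$.
\end{enumerate}
Consequently, with $m:=\max\{r_K+\#S-1,0\}$, the set $\Shaf_8(K,S)$ consists of $2^{r_K+m}$ general and $2^m$ special eightfolds.
\end{thm}

\begin{proof}
Clearly (a) implies (b). A Fano variety over a finite field has a rational point (\cite{Esn}), so (b) implies (c) by Hensel's lemma. Proposition \ref{prop:forms} (3) shows that (c) implies (d).

Assume (d). There is a split Mukai eightfold $\mathcal{Y}$ over $\Z$ whose generic fiber has the same type as $X$: use \eqref{eq:special} in the special case, and $L_0\cap\{w=0\}$ from Lemma \ref{lem:Ld} in the general case. By the implications already proved, $B(\mathcal{Y}_K)$ splits at $\p$. All octonion algebras over $K_\p$ are split (\cite[\S1.10]{SV}), so Proposition \ref{prop:forms} gives $X_{K_\p}\simeq\mathcal{Y}_{K_\p}$.

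Let $\widehat{\cO}$ be the completion of $\cO_{K,\p}$. The lattice $H^0(\mathcal{Y}_{\widehat\cO},-K_{\mathcal{Y}})$ is the completion of an $\cO_{K,\p}$-lattice in $H^0(X,-K_X)$. Take the closure of the anti-canonically embedded $X$ in the projective space of the latter lattice. Its base change to $\widehat\cO$ is $\mathcal{Y}_{\widehat\cO}$, which proves (a).

Quaternion algebras split at all finite places outside $S$ correspond to the subsets of even cardinality of the union of $S$ and the real places. There are $2^m$ of them. There are $2^{r_K}$ octonion algebras over $K$ (\cite[\S1.10]{SV}). The count now follows from Proposition \ref{prop:forms}.
\end{proof}

\section{Mukai sevenfolds of genus 7 --- Counter-examples by twisting}
\label{sec:seven}

\begin{thm}
\label{thm:seven}
For every $d\in\Z$, the scheme $X_{L_d}$ is a split Mukai sevenfold over $\Z$. Let $k$ be a field of characteristic $0$, and $d,d'\ne0$. If $X_{L_d}$ and $X_{L_{d'}}$ are isomorphic over $k$, then $k(\sqrt d)=k(\sqrt{d'})$. In particular, $\Shaf_7(K,S)$ is infinite for all $K$ and $S$.
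\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:Ld} and Proposition \ref{prop:dual}. Over $\overline k$, the locus $\{\Phi=0\}\subset\P(L_d)\times\P(L_d)$ is the union of the two distinct divisors
\[
(uv'-vu')\pm\sqrt d\,(vw'-wv')=0.
\]
They are irreducible, since these bilinear forms have rank $2$. The field of definition of either one is $k(\sqrt d)$. So the second assertion follows from Lemma \ref{lem:inv}. Finally, a number field $K$ has finitely many quadratic subfields, so $K(\sqrt d)$ takes infinitely many values as $d$ runs over the prime numbers.
\end{proof}

\section{Mukai fivefolds and sixfolds of genus 7 --- Density over $\Z$}
\label{sec:five}

The aim of this section is the following theorem.

\begin{thm}
\label{thm:dense}
For $1\le c\le5$, the transverse direct summands $L\subset\Delta$ of rank $c$ over $\Z$ are Zariski dense in $\Gr(c,\Delta_\C)$. For $c=4,5$, they give infinitely many $\overline\Q$-isomorphism classes of Mukai $(10-c)$-folds.
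\end{thm}

\subsection{A normal form}

The degeneracy locus in the next lemma corresponds to the curve of planes on a Mukai fivefold mentioned in \cite[\S1.4]{Kuz}. We only need it to be non-empty.

\begin{lem}
\label{lem:porteous}
Every $5$-dimensional subspace $L\subset\Delta_\C$ is $G$-equivalent to a subspace of $\{y'=0\}$.
\end{lem}

\begin{proof}
Put $\mathcal{E}:=N_{\Sigma/\P(\Delta)}(-1)$, a quotient of $\Delta\otimes\cO_\Sigma$ of rank $5$. It suffices to find a point where $L\otimes\cO_\Sigma\to\mathcal{E}$ has rank at most $2$. Indeed, after moving this point to $o$, the map $y|_L$ has rank at most $2$, and we conclude by \eqref{eq:levi}. By the Thom--Porteous formula (\cite[Theorem 14.4]{Ful}), such a point exists if the class
\[
\sigma:=c_3^3-2c_2c_3c_4+c_1c_4^2+c_2^2c_5-c_1c_3c_5,\qquad c_i=c_i(\mathcal{E}),
\]
is non-zero in $H^*(\Sigma(\C),\Q)$.

Let $h$ be the hyperplane class, $\cU\subset V\otimes\cO_\Sigma$ the tautological isotropic bundle of rank $5$, and $e_i:=c_i(\cU^\vee)$. We have $e_1=2h$ and $\mathcal{E}\simeq\cU(1)$ (\cite[Section 2]{Muk}). A non-isotropic vector of $V$ gives a nowhere vanishing section of $\cU^\vee$, so $e_5=0$. Then $c(\cU)c(\cU^\vee)=1$ gives
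\[
e_2=2h^2,\qquad e_4=2he_3-2h^4,\qquad e_3^2=4h^2e_4,\qquad e_4^2=0.
\]
The first two relations yield
\[
c_1=3h,\quad c_2=4h^2,\quad c_3=4h^3-e_3,\quad c_4=h^4,\quad c_5=3h^5-h^2c_3.
\]
The last two become $c_3^2=8h^6$ and $6h^5c_3=17h^8$. Hence $\sigma=75h^9-25h^6c_3$. Since $h^{10}=12$ and $h^7c_3=34$, we get $h\sigma=50\ne0$.
\end{proof}

Let $\cN\simeq\A^{24}_\Z$ be the space of triples $(f,r,z)$, where $f=T^4+f_3T^3+f_2T^2+f_1T+f_0$, and where $z$ and the three entries of $r$ are linear forms in five variables $u_0,u_1,u_2,u_3,a$. Put $u_4:=-\sum_{i=0}^3f_iu_i$. Together with $a$, $r$ and $z$, the formulas
\begin{equation}
\label{eq:normal}
y_1=u_1,\quad y_2=u_0,\quad y'=0,\quad p=(u_1,u_2,u_3),\quad q=-(u_2,u_3,u_4)
\end{equation}
parametrize a direct summand $L(f,r,z)\subset\Delta$ of rank $5$.

\begin{lem}
\label{lem:normal}
The $G$-orbits of the subspaces $L(f,r,z)$ with $(f,r,z)\in\cN(\C)$ form a dense subset of $\Gr(5,\Delta_\C)$.
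\end{lem}

\begin{proof}
By Lemma \ref{lem:porteous}, it is enough to bring a general $L\subset\{y'=0\}$ to the form \eqref{eq:normal}. Put $L':=L\cap\{a=0\}$. For general $L$, the forms $y_2,p_1,p_2,p_3$ are a basis of $L'^\vee$, and $y_2$ is a cyclic vector for the endomorphism $\Theta$ of $L'^\vee$ defined by
\[
\Theta(y_2)=y_1,\qquad\Theta(p_i)=-q_i.
\]
Indeed, these conditions are open, and \eqref{eq:normal} satisfies them.

Put $u_i:=\Theta^iy_2$, and let $f$ be the characteristic polynomial of $\Theta$. Write $(u_1,u_2,u_3)=hp+y_2\nu$ with $h\in\GL_3(\C)$ and $\nu\in\C^3$. Applying $\Theta$, we get $-(u_2,u_3,u_4)=hq-y_1\nu$. So after \eqref{eq:levi} with $g=\diag(I_2,h)$, followed by \eqref{eq:shift}, the relations \eqref{eq:normal} hold on $L'$.

Extend $u_0,\dots,u_3$ to $L$ as $y_2,y_1,p_2,p_3$. Then the formulas for $p$ and $q$ hold on $L$ up to multiples of $a$. On $\{y'=0\}$, the maps \eqref{eq:levi} with $g=\left(\begin{smallmatrix}I_2&0\\ *&I_3\end{smallmatrix}\right)$ fix $a$ and $y$, and add arbitrary multiples of $a$ to the entries of $p$ and $q$. This removes the discrepancy.
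\end{proof}

\subsection{Three conics without a common point}

Let $\cP\simeq\A^9_\Z$ be the space of triples $F=(F_1,F_2,F_3)$ of polynomials of degree $2$ in $u,v$ with leading forms $u^2$, $uv$, $v^2$. A triple is determined by its span, so the affine group $\Aff$ of the $(u,v)$-plane acts on $\cP$. Let $\SAff\subset\Aff$ be the subgroup of determinant $1$. We call $F\in\cP(\Z)$ \emph{unimodular} if $F_1,F_2,F_3$ have no common zero over any field. Let $\cP^*\subset\cP(\C)$ be the Zariski closure of the set of unimodular triples.

\begin{lem}
\label{lem:conics}
The set $\cP^*$ is stable under $\SAff(\C)$, and $\Aff(\C)\cdot\cP^*$ is dense in $\cP(\C)$.
\end{lem}

\begin{proof}
The group $\SAff(\Z)$ preserves unimodularity and is Zariski dense in $\SAff(\C)$. This proves the first assertion.

For the second, we use coordinates suggested by the Delone--Faddeev parametrization of cubic rings (\cite{DF}). After a unique translation, a triple takes the form
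\begin{align*}
F_1&=u^2-\alpha_1u-\alpha_2v+\alpha_2\delta_2-c_1,\\
F_2&=uv-\alpha_2\delta_1-c_2,\\
F_3&=v^2-\delta_1u-\delta_2v+\alpha_1\delta_1-c_3.
\end{align*}
We have the identities
\begin{equation}
\label{eq:syz}
\begin{aligned}
vF_1+(\alpha_1-u)F_2+\alpha_2F_3&=c_2u-c_1v-\alpha_1c_2-\alpha_2c_3,\\
\delta_1F_1+(\delta_2-v)F_2+uF_3&=c_2v-c_3u-\delta_1c_1-\delta_2c_2.
\end{aligned}
\end{equation}
By Buchberger's criterion, $1,u,v$ is a basis of $\C[u,v]/(F)$ exactly when $c=(c_1,c_2,c_3)$ vanishes. Thus $c$ is the unique triple of constants such that $F+c$ generates an ideal of colength $3$. Regard $c$ as the linear functional $(u^2,uv,v^2)\mapsto(c_1,c_2,c_3)$ on binary quadratic forms. By this characterization, it is invariant under translations and equivariant under $\GL_2$. Hence the slice $\{c=(1,0,D)\}$, with coordinates $\alpha_1,\alpha_2,\delta_1,\delta_2,D$, meets the general $\Aff(\C)$-orbit.

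On this slice, \eqref{eq:syz} shows that a common zero satisfies $v=-D\alpha_2$ and $Du=-\delta_1$. Substituting in $D^2F_1$ gives $\rho=0$, where
\[
\rho:=\det M-D^2,\qquad
M:=\begin{pmatrix}\delta_1&-D^2\alpha_2\\ \delta_2+D\alpha_2&\delta_1+D\alpha_1\end{pmatrix}.
\]
So integral points of the slice with $\rho=1$ are unimodular.

For $D\ne0$, the entries of $M$ can be used as coordinates in place of $\alpha_i,\delta_i$. If $D$ is a non-zero integer, every integral matrix $M\equiv I_2\pmod{D^2}$ comes from integers $\alpha_i,\delta_i$. Thus all matrices in $\diag(1,1+D^2)\cdot\Gamma(D^2)$ give unimodular triples, where $\Gamma(D^2)\subset\SL_2(\Z)$ is the principal congruence subgroup. This subgroup is Zariski dense in $\SL_2$. Letting $D$ vary, we see that $\cP^*$ contains all complex points of the slice with $\rho=1$ and $D(1+D^2)\ne0$.

Finally, multiplying $v$ by $t$ preserves the slice and acts by
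\[
(\alpha_1,\alpha_2,\delta_1,\delta_2,D)\mapsto(\alpha_1,\ t^{-1}\alpha_2,\ t^2\delta_1,\ t\delta_2,\ t^2D).
\]
It multiplies $\rho$ by $t^4$. So every point of the slice with $\rho D(\rho+D^2)\ne0$ lies in $\Aff(\C)\cdot\cP^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

We attach two objects to $(f,r,z)\in\cN$.
\begin{itemize}
\item Evaluate the three entries of $p\times q-ar$ at $(u_0,u_1,u_2,u_3,a)=(0,0,u,v,1)$. Their leading forms are $v^2+f_3uv+f_2u^2$, $-uv$ and $u^2$. So their span is a point $F\in\cP$.
\item Evaluate $zy_2+p\cdot r$ at $(u_0,u_1,u_2,u_3,a)=(1,T,T^2,T^3,0)$. Let $g(T)$ be the remainder modulo $f$, a polynomial of degree at most $3$.
\end{itemize}
Let $e\in\A^7$ consist of the coefficients of $u_0,u_1$ in $r$ and the coefficient of $a$ in $z$. Given $f$ and $e$, the triple $F$ determines the other nine coefficients of $r$, and then $g$ determines the other four coefficients of $z$. No division is needed. So $(f,F,g,e)$ is a coordinate system on $\cN$ over $\Z$.

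\medskip
\noindent{\bf Step 1.} \emph{If $(f,r,z)\in\cN(\Z)$, $F$ is unimodular, and $g$ is a unit of $\Z[T]/(f)$, then $L(f,r,z)$ is transverse.}

Consider a non-zero solution $(u_0,\dots,u_3,a)$ of \eqref{eq:sigma} over a field. Suppose first that $u_0=u_1=0$. We have $p\times q=ar$. If $a=0$, this forces $u_2=u_3=0$. If $a\ne0$, it gives a common zero of $F$. Both are impossible.

Suppose next that $(u_0,u_1)\ne0$. Then $ay_1=ay_2=0$ gives $a=0$, and $y_1p+y_2q=0$ gives $u_1u_i=u_0u_{i+1}$ for $i=1,2,3$. Hence $u_0\ne0$, and after scaling we have $u_i=\theta^i$ for $0\le i\le4$. The definition of $u_4$ gives $f(\theta)=0$, and $zy_2=-p\cdot r$ gives $g(\theta)=0$. This contradicts the assumption on $g$.

\medskip
Let $Y\subset\Gr(5,\Delta_\C)$ be the Zariski closure of the set of transverse summands over $\Z$. This set is stable under the Zariski dense subgroup $\Spin_{10}(\Z)$ of $\Spin_{10}$, so $Y$ is $G$-stable. Let $Y'\subset\cN(\C)$ be the preimage of $Y$. Write $\Res(f,g)=\prod_ig(\theta_i)$, where $\theta_1,\dots,\theta_4$ are the roots of $f$.

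\medskip
\noindent{\bf Step 2.} \emph{The set $Y'$ contains all points with $f$ separable, $F\in\cP^*$ and $\Res(f,g)=1$.}

For separable $f$, the values $g(\theta_i)$ identify $\{g\mid\Res(f,g)=1\}$ with a torus $\G_m^3$. Let $f\in\Z[T]$ be irreducible with four real roots. By Dirichlet's unit theorem, the logarithms of the norm one units of $\Z[T]/(f)$ span the trace zero hyperplane in $\mathbb{R}^4$. So no non-trivial character of the torus kills these units, and they are Zariski dense in it.

Such polynomials $f$ are Zariski dense among monic quartics. Indeed, fix any finite set of polynomials $b$ of degree at most $3$ such that $T^4+b$ is Eisenstein at $2$. For large $m$ divisible by $4$, all the polynomials $\prod_{j=1}^4(T-jm)+b$ are irreducible with four real roots. So the set of such $f$ contains translates of arbitrarily large grids. Over separable $f$, the projection $\{\Res(f,g)=1\}\to\{f\}$ is smooth, hence open. The claim now follows from Step 1, since $F$ and $e$ can be chosen independently of $(f,g)$.

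\medskip
\noindent{\bf Step 3.} \emph{We have $Y'=\cN(\C)$.}

For $\lambda,\mu\in\C^\times$, multiply the coordinates of $\Delta_\C$ by the following factors:
\begin{gather*}
z\colon\lambda\mu^7,\qquad a\colon\lambda^{-1},\qquad (y_1,y_2)\colon(\mu,1),\qquad y'\colon\lambda^{-1}(\mu^{-1},\mu^{-2},\mu^{-3}),\\
p\colon(\mu,\mu^2,\mu^3),\qquad q\colon(\mu^2,\mu^3,\mu^4),\qquad r\colon\lambda(\mu^6,\mu^5,\mu^4).
\end{gather*}
This preserves \eqref{eq:sigma}, so it defines an element of $G(\C)$. It also preserves the shape \eqref{eq:normal}, with $u_i$ multiplied by $\mu^i$. Hence it acts on $\cN(\C)$ and preserves $Y'$. The roots of $f$ are multiplied by $\mu$, and the values of $g$ at the roots by $\lambda\mu^7$. The triple $F$ is transformed by the linear map $(u,v)\mapsto(\lambda\mu^2u,\lambda\mu^3v)$.

Take $(\lambda,\mu)=(t^{-5},t^2)$. Then this linear map has determinant $1$, so it preserves $\cP^*$, while $\Res(f,g)$ is multiplied by $t^{36}$. Since $Y'$ is closed, Step 2 shows that it contains every point with $F\in\cP^*$. Now take $\mu=1$. Then $F$ is transformed by an arbitrary homothety. So $Y'$ contains every point with $F\in\Aff(\C)\cdot\cP^*$, and Lemma \ref{lem:conics} proves the claim.

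\medskip
By Lemma \ref{lem:normal}, we get $Y=\Gr(5,\Delta_\C)$, which is the case $c=5$. If $L$ is transverse of rank $5$, all its direct summands of rank $c$ are transverse, and they are dense in $\Gr(c,L_\C)$. This gives density for $c<5$. For $c=4,5$, the Grassmannian has dimension $48$ or $55$, which exceeds $\dim G=45$. So a dense subset meets infinitely many $G$-orbits, and Proposition \ref{prop:isom} gives the last assertion. \qed

\section{Mukai fourfolds of genus 7 --- Families over $\G_m$}
\label{sec:four}

In this section, we prove the following result, which implies Theorem \ref{thm:intro4}.

\begin{thm}
\label{thm:four}
For each of the following rings $R$, the generic fibers of split Mukai fourfolds over $R$ fall into infinitely many $\overline\Q$-isomorphism classes:
\begin{enumerate}
\item $R=\Z[1/2]$;
\item $R=\cO_K$ for a suitable number field $K$.
\end{enumerate}
\end{thm}

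\subsection{Twisted one-forms on $\P^4$}

We use the projection of $\Sigma$ from $o$, whose image is defined by $Ay=0$ (cf.\ \cite[Section 6]{RS}). By a \emph{twisted one-form} over $R$ we mean an expression $\omega=\sum_{i=1}^5\omega_i\,dy_i$, where the $\omega_i$ are quadratic forms in $y$ with $\sum y_i\omega_i=0$. Let $Z(\omega)\subset\P^4_R$ be the zero scheme of the $\omega_i$. By exactness of the Koszul complex, there is an alternating matrix $A(y)$ of linear forms with $(\omega_i)_i=A(y)y$. We choose one, and put
\[
L_\omega:=\{(z,A(y),y)\mid z\in R,\ y\in R^5\}\subset\Delta_R.
\]

\begin{lem}
\label{lem:omega}
Suppose that all geometric fibers of $Z(\omega)$ are finite and reduced. Then $L_\omega$ is transverse. On each geometric fiber, projection from $o$ maps $(\P(L_\omega)\cap\Sigma)\setminus\{o\}$ bijectively to $Z(\omega)$, which has $11$ points.
\end{lem}

\begin{proof}
We work over an algebraically closed field. The intersection $\P(L_\omega)\cap\Sigma$ is given by $zy=\Pf(A(y))$ and $A(y)y=0$. Since $\Pf(A(y))$ is quadratic in $y$, the point $o$ is isolated and reduced. On $\{y_i\ne0\}$ the equations express $z$ in terms of $y$. So the projection embeds the rest of the intersection as a closed subscheme of $Z(\omega)$, and $L_\omega$ is transverse.

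Let $y\ne0$ and $A(y)y=0$. Either $\Pf(A(y))=0$, or $A(y)$ has rank $4$ and $\Pf(A(y))$ spans its kernel. In both cases $\Pf(A(y))$ is a multiple of $y$, so the projection is surjective. The number of points is $\deg\Sigma-1=11$.
\end{proof}

\begin{lem}
\label{lem:nine}
Let $\omega$ be a twisted one-form over $\overline\Q$ with $Z(\omega)$ finite. An automorphism of $\P^4$ which fixes nine distinct points of $Z(\omega)$ is the identity.
\end{lem}

\begin{proof}
On a linear subspace $\P^j$, a general choice of $j$ combinations of the $\omega_i$ cuts out a finite scheme. So $\P^j$ contains at most $2^j$ points of $Z(\omega)$.

Suppose that a hyperplane, say $\{y_5=0\}$, contains eight of them. They are then the reduced complete intersection of three quadrics $Q_1,Q_2,Q_3$, and on the hyperplane we have $\omega_i=\sum_jb_{ij}Q_j$ with constants $b_{ij}$. The relation $\sum_{i\le4}y_i\omega_i=0$ is a linear syzygy of the regular sequence $Q_1,Q_2,Q_3$, so $b_{ij}=0$ for $i\le4$. Then $Z(\omega)$ is cut out on the hyperplane by $\omega_5$ alone, which contradicts finiteness.

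The fixed locus of a non-trivial automorphism is a disjoint union of subspaces $\P^{j}$ with $j\le3$ and $\sum(j+1)\le5$. By the above bounds it contains at most $7+1=8$ points of $Z(\omega)$.
\end{proof}

\begin{prop}
\label{prop:noniso}
Let $(\omega^t)_t$ be an infinite family of twisted one-forms over $\overline\Q$ with finite reduced zero schemes. Suppose that the sets $Z(\omega^t)$ are pairwise distinct and contain a common set $\Gamma$ of nine points. Then the fourfolds $X_{L_{\omega^t}}$ fall into infinitely many isomorphism classes.
\end{prop}

\begin{proof}
Put $Z_t:=\P(L_{\omega^t})\cap\Sigma$. By Lemma \ref{lem:omega}, ten of its twelve points are labeled by $\{o\}\sqcup\Gamma$. Fix $t_0$. For each $t$ whose fourfold is isomorphic to that of $t_0$, Proposition \ref{prop:isom} gives a linear isomorphism $\varphi_t\colon\P(L_{\omega^t})\to\P(L_{\omega^{t_0}})$ with $\varphi_t(Z_t)=Z_{t_0}$. It induces an injection $\{o\}\sqcup\Gamma\to Z_{t_0}$.

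Suppose that $t$ and $t'$ induce the same injection. Then $\varphi_{t'}^{-1}\varphi_t$ preserves $o$. It descends to an automorphism of $\P^4$ which fixes $\Gamma$ pointwise and maps $Z(\omega^t)$ to $Z(\omega^{t'})$. By Lemma \ref{lem:nine} we get $t=t'$. So each isomorphism class occurs only finitely often.
\end{proof}

\subsection{A family over $\Z[1/2]$}

\begin{proof}[Proof of Theorem \ref{thm:four} (1)]
Define $\omega^t$ by
\begin{gather*}
\omega_1=y_1y_3-y_2y_5,\qquad \omega_2=t(y_2y_4-y_1y_5),\\
\omega_3=y_3y_5-y_1^2,\qquad \omega_4=t(y_4y_5-y_2^2),\\
\omega_5=(1+t)y_1y_2-y_3^2-ty_4^2.
\end{gather*}
Expanding gives $\sum y_i\omega_i=0$. We compute $Z(\omega^t)$ over an algebraically closed field in which $2t\ne0$.

On the chart $y_5=1$, the equation $\omega_5=0$ follows from the others. These are equivalent to
\[
y_2=y_1^3,\qquad y_3=y_1^2,\qquad y_4=y_1^6,\qquad y_1^9=y_1.
\]
They define nine reduced points, which do not depend on $t$.

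On $y_5=0$, we get $y_1=y_2=0$ and $y_3^2+ty_4^2=0$. These are two points, with $y_3y_4\ne0$. At either of them, the differentials of $\omega_1,\omega_2,\omega_3,\omega_5$ are
\[
y_3\,dy_1,\qquad ty_4\,dy_2,\qquad y_3\,dy_5,\qquad -2y_3\,dy_3-2ty_4\,dy_4.
\]
They are linearly independent, so both points are reduced.

By Lemma \ref{lem:omega} and Proposition \ref{prop:dual}, we obtain a split Mukai fourfold over $\Z[1/2][t,t^{-1}]$. The two points on $y_5=0$ determine $t$. So Proposition \ref{prop:noniso} applies to the specializations $t=2^j$, $j\in\Z$.
\end{proof}

\subsection{A family with good reduction everywhere}

In the above family the two moving points collide in characteristic $2$. To avoid this, we make them the zeros of a binary form $\lambda_0y_1y_2+\lambda_1(y_1^2+y_2^2)$. Its discriminant is the norm form of the quadratic ring
\[
E:=\Z[\theta]/(\theta^2-4).
\]
Let $\tau\colon E\to\Z$ be the coefficient of $\theta$. The pairing $(x,x')\mapsto\tau(xx')$ is perfect. For a ring $R$ and $\beta,\beta'\in E_R:=E\otimes R$, consider the $E_R$-valued linear forms
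\begin{gather*}
\xi=y_1+\theta y_3,\qquad \eta=y_2+\theta y_4,\qquad \ell_1=y_3+\theta y_4,\\
\ell_2=y_2+y_4+\theta y_3+\beta y_5,\qquad \ell_3=y_1+y_3+y_4+\theta y_2+\beta'y_5.
\end{gather*}
Let $\lambda=\lambda_0+\lambda_1\theta\in E_R^\times$, so that $\lambda_0^2-4\lambda_1^2\in R^\times$. Put
\[
\omega^\lambda:=\tau\Big(\lambda\big((\ell_1\eta+\ell_3y_5)\,d\xi+(\ell_2y_5-\ell_1\xi)\,d\eta-(\ell_2\eta+\ell_3\xi)\,dy_5\big)\Big).
\]
The inner expression vanishes when $d\xi,d\eta,dy_5$ are replaced by $\xi,\eta,y_5$. So $\omega^\lambda$ is a twisted one-form. Since the pairing is perfect, $Z(\omega^\lambda)$ is defined by
\begin{equation}
\label{eq:zero}
\ell_1\eta+\ell_3y_5=0,\qquad \ell_2y_5-\ell_1\xi=0,\qquad \tau\big(\lambda(\ell_2\eta+\ell_3\xi)\big)=0.
\end{equation}

\begin{lem}
\label{lem:all}
Let $R=k$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item The points of $Z(\omega^\lambda)$ on $y_5=0$ are the two points
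\[
y_3=y_4=y_5=0,\qquad \lambda_0y_1y_2+\lambda_1(y_1^2+y_2^2)=0.
\]
They are isolated reduced points of $Z(\omega^\lambda)$.
\item The scheme $Z(\omega^\lambda)\cap\{y_5\ne0\}$ does not depend on $\lambda$. It is finite and reduced for general $(\beta,\beta')\in E_k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y_5=0$. The equations $\ell_1\xi=\ell_1\eta=0$ read
\[
y_3(y_1+4y_4)=y_3^2+y_1y_4=y_2y_3+4y_4^2=y_4(y_2+y_3)=0.
\]
If $y_4\ne0$, they give $(y_1:y_2:y_3:y_4)=(-4:-\epsilon:\epsilon:1)$ with $\epsilon^2=4$. At this point we have $\eta=\theta-\epsilon$ and $\xi=\epsilon\eta$. Also $\theta\eta=-\epsilon\eta$, whence $\ell_2\eta=(-3-\epsilon)\eta$ and $\ell_3\eta=(1+\epsilon)\eta$. Therefore $\ell_2\eta+\ell_3\xi=\eta$. But $\tau(\lambda\eta)=\lambda_0-\epsilon\lambda_1$ is a factor of $\lambda_0^2-4\lambda_1^2\ne0$. So this point does not satisfy \eqref{eq:zero}.

Hence $y_4=0$, and then $y_3=0$. On the line $y_3=y_4=y_5=0$ we have
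\[
\xi=y_1,\qquad\eta=y_2,\qquad \ell_1=0,\qquad \ell_2\eta+\ell_3\xi=y_1^2+y_2^2+\theta y_1y_2.
\]
So \eqref{eq:zero} reduces to the stated binary form, which has two simple zeros. At either zero, a tangent vector to $Z(\omega^\lambda)$ satisfies
\[
\eta\,d\ell_1+\ell_3\,dy_5=0,\qquad \ell_2\,dy_5-\xi\,d\ell_1=0.
\]
These give $(\ell_2\eta+\ell_3\xi)\,dy_5=0$. The forms $y_1^2+y_2^2$ and $y_1y_2$ have no common zero, so $dy_5=0$. Then $d\ell_1=0$, that is, $dy_3=dy_4=0$. The vector is thus tangent to the line, and it vanishes because the zero is simple.

(2) On the chart $y_5=1$, the last equation of \eqref{eq:zero} follows from the first two, which do not involve $\lambda$. They define the fiber over $(\beta,\beta')$ of the map $\Psi\colon\A^4\to E_k^2=\A^4$ given by
\[
\Psi=\big(\ell_1\xi-(y_2+y_4+\theta y_3),\ -\ell_1\eta-(y_1+y_3+y_4+\theta y_2)\big).
\]
The differential of $\Psi$ at the origin is $-(y_2+y_4,\ y_3,\ y_1+y_3+y_4,\ y_2)$, which is invertible over any field. So $\Psi$ is generically \'etale, and its general fiber is finite and reduced.
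\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four} (2)]
Let $\Omega\subset\A^4_\Z$ be the locus of pairs $(\beta,\beta')$ over which $Z(\omega^1)$ is unramified. It is open because $Z(\omega^1)$ is proper over $\A^4_\Z$, and it surjects onto $\Spec\Z$ by Lemma \ref{lem:all}.

We apply Rumely's local-global principle (\cite{Rum}, \cite{MB}): an irreducible separated $\Z$-scheme of finite type which surjects onto $\Spec\Z$ and has geometrically irreducible generic fiber has a point over the ring of all algebraic integers. We obtain a number field $K$ and a point $(\beta,\beta')\in\Omega(\cO_K)$. After enlarging $K$, we may assume that $\cO_K^\times$ is infinite.

For each of the infinitely many $t\in\cO_K^\times$ with $t\equiv1\pmod4$, put
\[
\lambda:=\frac{t+1}{2}+\frac{t-1}{4}\,\theta .
\]
Then $\lambda_0^2-4\lambda_1^2=t$, so $\lambda$ is a unit of $E_{\cO_K}$. By Lemma \ref{lem:all} and the choice of $(\beta,\beta')$, all geometric fibers of $Z(\omega^\lambda)$ over $\cO_K$ are finite and reduced. By Lemma \ref{lem:omega} and Proposition \ref{prop:dual}, $X_{L_{\omega^\lambda}}$ is a split Mukai fourfold over $\cO_K$.

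Over $\overline\Q$, the nine points of $Z(\omega^\lambda)$ with $y_5\ne0$ do not depend on $t$. The other two determine $(\lambda_0:\lambda_1)$, and hence $t$. We conclude by Proposition \ref{prop:noniso}.
\end{proof}

\section{Remarks}
\label{sec:remarks}

\noindent{\bf Good reduction as Fano varieties.}
Theorem \ref{thm:main} stays true if the special fiber of a model is only required to be a smooth Fano variety. This can only enlarge the sets, so nothing changes for $4\le n\le7$. For $n=3,9$ the results of \cite{IKTT} cover this notion, and for $n=8$ it is condition (b) of Theorem \ref{thm:eight}.

For $n=10$ (cf.\ \cite[Remark 5.10]{IKTT}), such a model at $\p$ gives a $K_\p$-point, by \cite{Esn} and Hensel's lemma. The class of $X_{K_\p}$ in $H^1(K_\p,G)$ then comes from the stabilizer of $o$. A Levi subgroup of this stabilizer is an extension of $\G_m$ by $\SL_5$, so the class is trivial. By \cite[Th\'eor\`eme 7.1]{BS}, only finitely many classes in $H^1(K,G)$ are trivial outside a given finite set of places.

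\medskip
\noindent{\bf Individual pairs $(K,S)$ in dimension $4$.}
For $n\ne4$, the finiteness of $\Shaf_n(K,S)$ is now decided for every pair $(K,S)$, and the answer does not depend on the pair. For $n=4$ it does: $\Shaf_4(\Q,\emptyset)$ is empty by \cite[Theorem 5.21]{IKTT}, whereas $\Shaf_4(\Q,\{2\})$ is infinite. We have not determined all the pairs for which $\Shaf_4(K,S)$ is infinite. Nor do we know whether Mukai fourfolds over some ring of $S$-integers are Zariski dense in $\Gr(6,16)$.

\begin{thebibliography}{IKTT26}

\bibitem[BS64]{BS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[DM22]{DM} T. Dedieu and L. Manivel, \emph{On the automorphisms of Mukai varieties}, Math. Z. \textbf{300} (2022).

\bibitem[DF64]{DF} B. N. Delone and D. K. Faddeev, \emph{The theory of irrationalities of the third degree}, Transl. Math. Monogr. \textbf{10}, Amer. Math. Soc. (1964).

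\bibitem[Esn03]{Esn} H. Esnault, \emph{Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point}, Invent. Math. \textbf{151} (2003), 187--191.

\bibitem[Fal83]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer (1998).

\bibitem[IKTT24]{IKTT} T. Ito, A. Kanemitsu, T. Takamatsu, and Y. Tanaka, \emph{Arithmetic finiteness of Mukai varieties of genus 7}, arXiv:2409.20046.

\bibitem[IKTT26]{IKTT26} T. Ito, A. Kanemitsu, T. Takamatsu, and Y. Tanaka, \emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed characteristic}, arXiv:2601.10106.

\bibitem[JL15]{JL15} A. Javanpeykar and D. Loughran, \emph{Good reduction of algebraic groups and flag varieties}, Arch. Math. \textbf{104} (2015), 133--143.

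\bibitem[JL18]{JL18} A. Javanpeykar and D. Loughran, \emph{Good reduction of Fano threefolds and sextic surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 509--535.

\bibitem[Kuz18]{Kuz} A. Kuznetsov, \emph{On linear sections of the spinor tenfold, I}, Izv. Math. \textbf{82} (2018); arXiv:1801.00037.

\bibitem[LM25]{LM} Y. Liu and L. Manivel, \emph{On linear sections of the spinor tenfold II}, arXiv:2504.21056.

\bibitem[MB89]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 161--179.

\bibitem[Muk95]{Muk} S. Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. \textbf{117} (1995), 1627--1644.

\bibitem[RS00]{RS} K. Ranestad and F.-O. Schreyer, \emph{Varieties of sums of powers}, J. Reine Angew. Math. \textbf{525} (2000), 147--181.

\bibitem[Rum86]{Rum} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

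\bibitem[SK77]{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Ser97]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer (1997).

\bibitem[SV00]{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer (2000).

\end{thebibliography}
\end{document}
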